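\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}

\title{A short proof of Westrick's theorem on the Denjoy rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Westrick proved that for $\alpha>1$, the continuous functions of rank
at most $\alpha$ in any of the classes $VBG$, $VBG_\ast$ and $ACG_\ast$
form a $\Sigma^0_{2\alpha}$-complete set, effectively and relative to
any oracle which computes $\alpha$. We give a short, self-contained
proof. The reduction is built directly from a Borel code, using one
combinatorial lemma and one operation on sequences of functions. It
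does not pass through the limsup rank on trees, and it treats successor
and limit ordinals alike.
\end{abstract}

\maketitle

Denjoy's integration process recovers a function from its derivative in
transfinitely many steps. The functions on $I=[0,1]$ which it recovers
form the class $ACG_\ast$, and the number of steps is measured by an
ordinal rank $|\cdot|_{AC_\ast}$. The larger classes $ACG$, $VBG_\ast$
and $VBG$ carry similar ranks $|\cdot|_{AC}$, $|\cdot|_{VB_\ast}$ and
$|\cdot|_{VB}$. For three of the four, Westrick located the initial
segments exactly in the effective Borel hierarchy. Our purpose is to
give a simpler proof of her result.

\begin{theorem}[{\cite[Theorem 1]{W17}}]\label{thm:main}
Suppose that $Y\in2^\omega$, that $1<\alpha<\omega_1^Y$, and that $X$ is
one of $VB$, $VB_\ast$, $AC_\ast$. The set
$$A_\alpha=\{F\in C(I):|F|_X\le\alpha\}$$
is $\Sigma^0_{2\alpha}(Y)$, and every $\Sigma^0_{2\alpha}(Y)$ set
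$B\subseteq\omega^\omega$ is its preimage under a $Y$-computable map
$\omega^\omega\to C(I)$. Consequently $A_\alpha$ is
$\mathbf\Sigma^0_{2\alpha}$-complete, and it is
$\Sigma^0_{2\alpha}$-complete when $\alpha<\omega_1^{CK}$.
\end{theorem}

The corresponding results for the Cantor--Bendixson rank are due to
Cenzer and Mauldin \cite{CM} and to Lempp \cite{Lempp}; see \cite{CDKR}
for a recent refinement. The only proof of Theorem~\ref{thm:main} that
we know of is the original one. Its hardness half quotes the analysis of
the limsup rank on well-founded trees from \cite{W14}, relativizes it,
converts trees into functions, and checks that the conversion preserves
rank exactly. Its upper bounds use effective approximations to
linearized functions and, for $AC_\ast$, several theorems from
\cite{Saks}.

The present proof saves work in three places. First, the theorem
imported from \cite{W14} is replaced by Lemmas~\ref{lem:normal}
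and~\ref{lem:guess}, which are proved in full in about a page. Second,
all the functions are generated by the single formula (\ref{eq:gamma}).
Its alternating harmonic coefficients let us bound the rank from below
by following just the point $0$. Third, the upper bound for $VB$ and
$VB_\ast$ is a direct count of quantifiers, and the passage to $AC_\ast$
rests on the integrability of one counting function. We assume only the
basic properties of effective Borel codes and of the Lebesgue integral.

Several ideas are borrowed. Carrying along a finite list of statements
of different levels, and making linked guesses at their unique
witnesses, is the method of \cite{W14}. Lemma~\ref{lem:guess} is a
streamlined form of that method, separated from trees and their ranks.
Trading two quantifiers for ``there are infinitely many'' goes back to
Kreisel, Shoenfield and Wang \cite{KSW}, and the disjoint decomposition
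in Lemma~\ref{lem:normal} is classical \cite[Section 22]{Kechris}. From
\cite{W17} we take the plan of placing small copies of functions at
oscillating heights, and the use of Banach's condition $(S)$ to pass from
$VB_\ast$ to $AC_\ast$. Proposition~\ref{prop:S} is classical
\cite[Chapters VII and IX]{Saks}, and the counting function in its proof
is a form of Banach's indicatrix.

Section~\ref{sec:prelim} contains the definitions and the two lemmas on
Borel codes. The reduction is constructed in Section~\ref{sec:hard}, and
the upper bounds are proved in Section~\ref{sec:upper}.
Section~\ref{sec:questions} comments on the remaining class $ACG$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\mu$ for Lebesgue outer measure and $\|\cdot\|$ for the
supremum norm. An element of $C(I)$ is computed by giving rational
piecewise linear approximations to any requested accuracy.

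Fix $Y$ and $0<\alpha<\omega_1^Y$. All effective notions are relative to
$Y$, which we suppress. We fix an ordinal notation for $2\alpha$ and
identify smaller ordinals with the notations below it. Recall that
$2(\lambda+n)=\lambda+2n$ when $\lambda$ is zero or a limit. Thus
comparing, doubling and halving are computable, and $\gamma<\beta$
implies $2\gamma+1<2\beta$. The notation for an ordinal $\delta>0$
provides a computable sequence of ordinals $\delta[n]<\delta$ such that
each $\gamma<\delta$ satisfies $\gamma\le\delta[n]$ for almost all $n$,
that is, for all but finitely many.

We use the description of the effective Borel classes by codes, which is
well known to agree with the description by iterated jumps (see
\cite{AK}). The $\Sigma^0_1$ sets are the effectively open sets, and the
$\Pi^0_\xi$ sets are the complements of the $\Sigma^0_\xi$ sets. For
$\xi>1$, a $\Sigma^0_\xi$ set is the union of a computable sequence of
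sets, each $\Pi^0_\eta$ for some $\eta<\xi$. In $\omega^\omega$ we let
$\Sigma^0_0=\Pi^0_0$ consist of the finite Boolean combinations of basic
clopen sets, so that the last description also applies to $\xi=1$. Sets
are always given by codes, and a code specifies its ordinal subscript.

\subsection{Guessing witnesses}

For $\beta\le\alpha$, a \emph{statement of level $\beta$} is a code $C$
for a $\Pi^0_{2\beta}$ subset of $\omega^\omega$. We use the same letter
for the set, and call $C$ \emph{true at $x$} if $x\in C$. A statement of
positive level can be put in the form $\forall k\,\exists j$, with at
most one witness $j$ for each $k$.

\begin{lemma}\label{lem:normal}
From a statement $C$ of level $\beta>0$ one can compute ordinals
$\beta_k<\beta$ and statements $C(k,j)$ of level $\beta_k$, for
$k,j\in\omega$, such that
$$C=\bigcap_k\bigcup_j C(k,j)$$
and, for each $k$, the sets $C(k,j)$ are pairwise disjoint.
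\end{lemma}

\begin{proof}
We first show, by effective transfinite recursion on $\xi\ge1$, that a
$\Sigma^0_\xi$ set can be partitioned into a computable sequence of
(possibly empty) sets, each $\Pi^0_\eta$ for some $\eta<\xi$. Write the
set as $\bigcup_jD_j$, where $D_j$ is $\Pi^0_{\eta_j}$ and
$\eta_0\le\eta_1\le\dots<\xi$. It is the disjoint union of the sets
$D_j\cap V_j$, where $V_j$ is the complement of $\bigcup_{i<j}D_i$. If
$\eta_j=0$, then $D_j\cap V_j$ is $\Pi^0_0$. Otherwise, partition the
$\Sigma^0_{\eta_j}$ set $V_j$ by recursion and intersect each piece with
$D_j$. The resulting pieces are $\Pi^0_{\eta_j}$.

Now write $C=\bigcap_kU_k$, where $U_k$ is $\Sigma^0_{2\beta_k+1}$ and
$\beta_k<\beta$, and partition each $U_k$.
\end{proof}

For a finite set $L$ of statements and $x\in\omega^\omega$, let
$\rho_x(L)$ be the least level of a member of $L$ which is false at $x$.
If all members are true at $x$, let $\rho_x(L)=\infty$, which we regard
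as larger than every ordinal.

\begin{lemma}\label{lem:guess}
From a finite set $L$ of statements one can compute finite sets
$L_0,L_1,\dots$ of statements such that, for every $x$:
\begin{enumerate}
\item $\rho_x(L_n)\le\rho_x(L)$ for all $n$.
\item If $\rho_x(L)=\infty$, then $\rho_x(L_n)=\infty$ for infinitely
many $n$.
\item If $0<\rho_x(L)<\infty$, then there is $\gamma<\rho_x(L)$ such that
$\rho_x(L_n)\le\gamma$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a computable bijection $n\mapsto\sigma_n$ from $\omega$ to
$\omega^{<\omega}$. List the members of $L$ of positive level as
$C_0,\dots,C_{s-1}$, in order of nondecreasing level. Given $n$, let
$n_0=n$ and let $n_{i+1}$ be the length of $\sigma_{n_i}$. We read
$\sigma_{n_i}$ as a guess at the first $n_{i+1}$ witnesses for $C_i$, and
put
$$L_n=L\cup\{C_i(k,\sigma_{n_i}(k)) : i<s,\ k<n_{i+1}\}.$$
Part (1) holds because $L\subseteq L_n$. Fix $x$, and call a string
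$\sigma$ \emph{correct for $C_i$} if $x\in C_i(k,\sigma(k))$ for all
$k<|\sigma|$. By disjointness, each $C_i$ has at most one correct string
of each length.

(2) In this case each $C_i$ has a correct string of every length. Choose
$n_s$ arbitrarily. Then choose $n_{s-1},\dots,n_0$ in turn so that
$\sigma_{n_i}$ is correct for $C_i$ and has length $n_{i+1}$. This gives
$\rho_x(L_{n_0})=\infty$. Since $n_0$ determines $n_s$, we obtain
infinitely many values of $n_0$.

(3) Let $\beta=\rho_x(L)$, and let $C_p$ have level $\beta$ and be false
at $x$. Put $R_\gamma=\{n:\rho_x(L_n)>\gamma\}$; this set shrinks as
$\gamma$ grows. We show for $i=p+1,p,\dots,0$ in turn that
\begin{center}
there is $\gamma<\beta$ such that $n_i$ is bounded as $n$ ranges over
$R_\gamma$.
\end{center}
The case $i=0$ says that $R_\gamma$ is finite, which is (3).

To start, choose $k$ with $x\notin\bigcup_jC_p(k,j)$, and let
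$\gamma<\beta$ be the common level of the $C_p(k,j)$. If $n_{p+1}>k$,
then $L_n$ contains one of these false statements. So $n_{p+1}\le k$ on
$R_\gamma$.

Now suppose that $i\le p$ and $n_{i+1}\le K$ on $R_\gamma$. The level of
$C_i$ is at most $\beta$, so the statements $C_i(k,j)$ with $k<K$ have
only finitely many levels, all below $\beta$. Increase $\gamma<\beta$ so
that it bounds these levels. Then for $n\in R_\gamma$, the string
$\sigma_{n_i}$ is correct for $C_i$ and has length at most $K$. There are
at most $K+1$ such strings, so $n_i$ is bounded on $R_\gamma$.
\end{proof}

\subsection{The Denjoy ranks}

Let $F\in C(I)$. For $a\le b$ in $I$, let $d_F(a,b)$ mean $|F(b)-F(a)|$
when we discuss $VB$ and $AC$, and the oscillation $\mu(F([a,b]))$ when
we discuss $VB_\ast$ and $AC_\ast$.

\begin{definition}
The function $F$ is $VB$ (or $VB_\ast$) on a set $E\subseteq I$ if
$$V(F,E)=\sup\Big\{\sum_{i=1}^kd_F(t_{i-1},t_i):
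t_0<\dots<t_k\text{ in }E\Big\}$$
is finite, where $V(F,\emptyset)=0$. It is $AC$ (or $AC_\ast$) on $E$ if
for each $\eps>0$ there is $\eta>0$ such that $\sum_id_F(a_i,b_i)\le\eps$
for every finite family of nonoverlapping intervals $[a_i,b_i]$ with
endpoints in $E$ and total length less than $\eta$.
\end{definition}

All four properties pass to subsets. Each starred property implies the
unstarred one, and the two agree when $E$ is an interval. If $F$ is $AC$
(or $AC_\ast$) on $E$, then it is $VB$ (or $VB_\ast$) on $E\cap U$ for
every sufficiently short interval $U$, as one sees by taking $\eps=1$.

\begin{definition}
Let $X$ be one of the four properties. Put $P^0_F=I$. Obtain
$P^{\beta+1}_F$ from $P^\beta_F$ by deleting each point that has a
neighborhood $U$ in $I$ such that $F$ is $X$ on $P^\beta_F\cap U$. At
limit ordinals take intersections. The rank $|F|_X$ is the least $\beta$
with $P^\beta_F=\emptyset$, or $\infty$ if there is none.
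\end{definition}

The sets $P^\beta_F$ are closed and decreasing, and
$P^\beta_F=\bigcap_{\gamma<\beta}P^{\gamma+1}_F$ for every $\beta>0$.

\section{Hardness of the Denjoy hierarchies}\label{sec:hard}

In this section $X$ is any of the four properties. The functions we build
do not depend on $X$. It is convenient to put $r(F)=0$ if $F$ is the zero
function, and $r(F)=|F|_X$ otherwise. For $\beta\ge1$ we still have
$r(F)\le\beta$ if and only if $P^\beta_F=\emptyset$.

For $m\ge2$ let $J_m=[\frac1{2m+1},\frac1{2m}]$, and let $h_m:J_m\to I$
be the increasing affine bijection.

\begin{definition}
Given $G_0,G_1,\ldots\in C(I)$ of norm at most $2$, define
$F=\Gamma(G_0,G_1,\dots)$ by setting $F(0)=F(1)=1$ and
\begin{equation}\label{eq:gamma}
F(t)=1+\frac{(-1)^m}{m}\,G_n(h_m(t))
\qquad\text{for }t\in J_m,\quad 2^{n+1}\le m<2^{n+2},
\end{equation}
and interpolating linearly across the remaining gaps.
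\end{definition}

We have $|F-1|\le2/m$ on $[0,\frac1{2m}]$. It follows that $F$ is
continuous and $\|F\|\le2$. The operation $\Gamma$ is computable: to
approximate $F$ within $\eps$, replace $G_n$ in (\ref{eq:gamma}) by $0$
when $m>2/\eps$, and by an $\eps$-approximation for the finitely many
other $m$.

\begin{lemma}\label{lem:gamma}
Let $F=\Gamma(G_0,G_1,\dots)$.
\begin{enumerate}
\item If $\gamma<\beta$, and $r(G_n)\le\beta$ for all $n$, and
$r(G_n)\le\gamma$ for almost all $n$, then $r(F)\le\beta$.
\item If infinitely many $n$ satisfy both $G_n(0)=1$ and
$0\in P^\gamma_{G_n}$, then $0\in P^{\gamma+1}_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ is affine on the gaps, $P^1_F\subseteq\{0\}\cup\bigcup_mJ_m$.
Moreover, for $m,n$ as in (\ref{eq:gamma}) and every ordinal $\xi$,
\begin{equation}\label{eq:local}
P^\xi_F\cap J_m=h_m^{-1}(P^\xi_{G_n}).
\end{equation}
This is trivial for $\xi=0$. It holds for $\xi=1$ because bounded
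variation and absolute continuity on an interval are unaffected by affine
rescaling and by attaching an affine piece. From then on $J_m$ is
separated from the rest of $P^\xi_F$, so the derivation inside $J_m$
involves only the restriction of $F$ to $J_m$, and (\ref{eq:local})
follows by induction.

(1) By (\ref{eq:local}), $P^\beta_F\subseteq\{0\}$. If $\gamma=0$, then
$F$ is constant near $0$. If $\gamma>0$, then (\ref{eq:local}) gives a
neighborhood of $0$ containing no nonzero point of $P^\gamma_F$. Either
way $0\notin P^{\gamma+1}_F$, so $P^\beta_F=\emptyset$.

(2) Take one such $n$. For $2^{n+1}\le m<2^{n+2}$, the left endpoint $a_m$
of $J_m$ lies in $P^\gamma_F$, and $F(a_m)=1+(-1)^m/m$. Summing over this
range of $m$,
$$\sum_{m\text{ even}}|F(a_m)-F(a_{m+1})|=\sum_m\frac1m\ge\frac12.$$
Every neighborhood $U$ of $0$ contains infinitely many of these groups of
points, and different groups lie in disjoint intervals. So $0$ belongs to
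the closed set $P^\gamma_F$, and there is no such $U$ for which $F$ is
$VB$ on $P^\gamma_F\cap U$. Since $X$ locally implies $VB$, we have
$0\in P^{\gamma+1}_F$.
\end{proof}

\begin{prop}\label{prop:hard}
For every $\Sigma^0_{2\alpha}$ set $B\subseteq\omega^\omega$ there is a
computable map $x\mapsto F^x$ into $C(I)$ such that $x\in B$ if and only
if $|F^x|_X\le\alpha$.
\end{prop}

\begin{proof}
Given $x$, write $\rho$ for $\rho_x$. For finite sets $L$ of statements
and $\delta\le\alpha$, define
$$F_{L,\delta}=
\begin{cases}
0&\text{if }\rho(L)=0,\\
1&\text{if }\rho(L)>0\text{ and }\delta=0,\\
\Gamma(F_{L_0,\delta[0]},F_{L_1,\delta[1]},\dots)&\text{otherwise,}
\end{cases}$$
where the $L_n$ come from Lemma~\ref{lem:guess}. Whether $\rho(L)=0$ is
decidable from $x$, since it depends only on the members of $L$ of level
$0$. By effective transfinite recursion, $F_{L,\delta}$ is computable
uniformly from $x$, $L$ and $\delta$. Its norm is at most $2$, and
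$F_{L,\delta}(0)=1$ if $\rho(L)>0$. We claim that
\begin{enumerate}
\item[(a)] $r(F_{L,\delta})\le\rho(L)$, and
\item[(b)] if $\rho(L)=\infty$, then $0\in P^\delta_{F_{L,\delta}}$.
\end{enumerate}
We use induction on $\delta$, for all $L$ at once. Both claims are clear
for $\delta=0$, so let $\delta>0$.

Claim (a) is trivial if $\rho(L)$ is $0$ or $\infty$. Otherwise the
induction hypothesis gives $r(F_{L_n,\delta[n]})\le\rho(L_n)$, so parts
(1) and (3) of Lemma~\ref{lem:guess} supply the hypotheses of
Lemma~\ref{lem:gamma}(1) with $\beta=\rho(L)$.

For (b), let $\gamma<\delta$. By Lemma~\ref{lem:guess}(2), infinitely many
$n$ satisfy $\rho(L_n)=\infty$ and $\delta[n]\ge\gamma$. The induction
hypothesis and Lemma~\ref{lem:gamma}(2) give
$0\in P^{\gamma+1}_{F_{L,\delta}}$. As $\gamma<\delta$ was arbitrary, (b)
follows.

Finally, let $C$ be a statement of level $\alpha$ coding the complement of
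$B$, and put $F^x=F_{\{C\},\alpha}$. If $x\in B$, then
$\rho(\{C\})=\alpha$, so $|F^x|_X\le\alpha$ by (a). If $x\notin B$, then
$P^\alpha_{F^x}\ne\emptyset$ by (b).
\end{proof}

\section{Upper bounds for the Denjoy hierarchies}\label{sec:upper}

\subsection{The $VBG$ and $VBG_\ast$ hierarchies}

\begin{prop}\label{prop:VB}
Let $X$ be $VB$ or $VB_\ast$. For $1\le\beta\le\alpha$ and closed rational
intervals $J\subseteq I$, the set $\{F:P^\beta_F\cap J=\emptyset\}$ is
$\Sigma^0_{2\beta}$, uniformly in $\beta$ and $J$.
\end{prop}

\begin{proof}
We use effective transfinite recursion. By compactness, $P^\beta_F$ misses
$J$ if and only if some $P^{\gamma+1}_F$ with $\gamma<\beta$ does. By
compactness again, this happens if and only if there are $\gamma<\beta$,
$M\in\omega$, and a finite cover of $J$ by rational intervals $U$, open in
$I$, each satisfying
\begin{equation}\label{eq:var}
V(F,P^\gamma_F\cap U)\le M.
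\end{equation}
Since $d_F$ is continuous, (\ref{eq:var}) fails if and only if there are
disjoint closed rational intervals $K_0<\dots<K_k$ in $U$, each meeting
$P^\gamma_F$, such that
$$\min_{t_0\in K_0,\dots,t_k\in K_k}\ \sum_{i=1}^kd_F(t_{i-1},t_i)>M.$$
This minimum is computable from $F$, so the inequality is $\Sigma^0_1$.
That $K_i$ meets $P^\gamma_F$ is automatic if $\gamma=0$, and is
$\Pi^0_{2\gamma}$ by recursion otherwise. Hence (\ref{eq:var}) is
uniformly $\Pi^0_{2\gamma+1}$. Since $2\gamma+1<2\beta$, the proposition
follows.
\end{proof}

\subsection{The $ACG_\ast$ hierarchy}

\begin{definition}
A function $F\in C(I)$ satisfies \emph{Banach's condition $(S)$} if for
each $\eps>0$ there is $\eta>0$ such that $\mu(F(A))\le\eps$ whenever
$A\subseteq I$ and $\mu(A)<\eta$.
\end{definition}

It is enough to test finite unions $A$ of closed rational intervals.
Indeed, any set of measure less than $\eta$ lies in a relatively open set
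of measure less than $\eta$. That set is an increasing union of test sets,
and the measures of their images converge to the measure of its image. For
a test set $A$, the number $\mu(F(A))$ is computable from $F$, because
$F(A)$ is a finite union of intervals whose endpoints are computable from
$F$. Taking $\eps$ and $\eta$ rational, we see that $(S)$ is a $\Pi^0_3$
property.

\begin{prop}\label{prop:S}
Let $F\in C(I)$.
\begin{enumerate}
\item If $F$ satisfies $(S)$ and is $VB_\ast$ on $E$, then $F$ is
$AC_\ast$ on $E$.
\item If $|F|_{AC_\ast}\le\alpha$, then $F$ satisfies $(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts use the following construction. Suppose that $F$ is $VB_\ast$
on $E$. Choose a countable dense $Q\subseteq E$ which contains the
countably many points of $E$ that are not two-sided limit points of $E$.
Write $Q$ as an increasing union of finite sets $Q_n$, and let $N_n(y)$ be
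the number of components $K$ of $I\setminus Q_n$ with $y\in F(K)$. All but
at most two of these components lie between consecutive points of $Q_n$,
so
$$\int N_n(y)\,dy=\sum_K\mu(F(K))\le V(F,E)+2\mu(F(I)).$$
For $y$ outside the countable set $F(Q)$, the sequence $N_n(y)$ is
nondecreasing. By monotone convergence, $N=\sup_nN_n$ is integrable.

(1) Let $A$ be the union of finitely many nonoverlapping intervals
$[a_i,b_i]$ with endpoints in $Q$. A point $y\notin F(Q)$ belongs to at
most $N(y)$ of the sets $F([a_i,b_i])$, so
$$\sum_i\mu(F([a_i,b_i]))\le\int_{F(A)}N(y)\,dy.$$
Given $\eps$, condition $(S)$ and the integrability of $N$ provide $\eta$
such that the right side is at most $\eps$ whenever $\mu(A)<\eta$. By
continuity and density, the resulting bound on the left side extends to
endpoints in $E$.

(2) Every point is deleted at some stage before $\alpha$. So $I$ is covered
by countably many sets $E=P^\beta_F\cap U$, with $\beta<\alpha$ and $U$ a
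short rational interval, on each of which $F$ is both $AC_\ast$ and
$VB_\ast$. We draw two consequences.

First, $F$ maps null sets to null sets. It suffices to consider a null
subset $Z$ of one $E$. Given $\eps$, take $\eta$ from the definition of
$AC_\ast$ on $E$, and cover $Z$ by disjoint intervals $U_i$ of total length
less than $\eta$. The diameters of the sets $F(Z\cap U_i)$ then sum to at
most $\eps$.

Second, $F^{-1}(y)$ is finite for almost every $y$. An infinite fiber
$F^{-1}(y)$ has an accumulation point $t$, which lies in some $E$ and
satisfies $F(t)=y$. Let $Q$ and $N$ be as above for this $E$. If
$y\notin F(Q)$, then $t\notin Q$, so $Q$ accumulates at $t$ from both
sides. Then infinitely many points of the fiber are separated from one
another by points of $Q$, so $N(y)=\infty$. Thus $y$ lies in one of the
countably many null sets $F(Q)\cup\{N=\infty\}$.

Suppose now that $(S)$ fails. Then there are $\eps>0$ and test sets $T_n$
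with $\mu(T_n)<2^{-n}$ and $\mu(F(T_n))>\eps$. The set $Z=\limsup_nT_n$ is
null, while $W=\limsup_nF(T_n)$ has measure at least $\eps$ because $F(I)$
is bounded. By the pigeonhole principle, each $y\in W$ with a finite fiber
belongs to $F(Z)$. So $W$ is null, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:hard} provides the reductions.
Proposition~\ref{prop:VB}, with $\beta=\alpha$ and $J=I$, gives the upper
bound for $VB$ and $VB_\ast$. If $F$ satisfies $(S)$, then its $VB_\ast$
and $AC_\ast$ derivations coincide, by Proposition~\ref{prop:S}(1) and
because $AC_\ast$ locally implies $VB_\ast$. Together with
Proposition~\ref{prop:S}(2), this gives
$$|F|_{AC_\ast}\le\alpha\iff
|F|_{VB_\ast}\le\alpha\text{ and $F$ satisfies }(S).$$
The right side is $\Sigma^0_{2\alpha}$, since $(S)$ is $\Pi^0_3$ and
$2\alpha\ge4$.

Boldface completeness follows because every $\mathbf\Sigma^0_{2\alpha}$ set
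is $\Sigma^0_{2\alpha}(Y)$ for some $Y$ with $\alpha<\omega_1^Y$.
Lightface completeness is the case $Y=\emptyset$.
\end{proof}

\section{Questions}\label{sec:questions}

Proposition~\ref{prop:hard} applies to $X=AC$, as does the reduction in
\cite{W17}. The upper bound does not carry over, since members of $ACG$ may
fail $(S)$. Our argument therefore leaves the following question of
Westrick untouched.

\begin{question}[\cite{W17}]
Where exactly does $\{F\in C(I):|F|_{AC}\le\alpha\}$ lie in the Borel
hierarchy?
\end{question}

\end{document}
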